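\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{theorem*}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Huber's theorem and hypersurfaces]{On Huber's theorem in general dimensions and hypersurfaces with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Huber's finite point compactification theorem in every dimension $n\geq 3$ under a single scale-invariant assumption on the negative part of the Ricci curvature. If a domain in a closed manifold carries a complete conformal metric with $\Ric^-$ in the Lorentz space $L^{n/2,1}$, then its complement is finite. On the sphere the complement has at most $2+C_n\|\Ric^-\|_{n/2,1}^{n/2}$ points, which extends the Cohn-Vossen inequality for planar surfaces. Both the exponent and the Lorentz space are optimal. We also prove that a complete immersed hypersurface with nonnegative Ricci curvature in $\Hy^{n+1}$, $n\geq3$, is properly embedded and bounds a convex body. This settles the Ricci curvature version of the embedding problem of Epstein and Alexander-Currier.
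\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend two theorems on complete surfaces to all dimensions, with Ricci curvature in the place of Gauss curvature. One is the theorem of Huber \cite{Hu} that a complete surface with $\int K^-<\infty$ is conformally a closed surface with finitely many punctures. The other is the embedding theorem of Bonini-Ma-Qing \cite{BMQ-s} for complete nonnegatively curved surfaces in hyperbolic space. These two theorems motivated the study of $n$-superharmonic functions by Ma and Qing in \cite{MQ}. That work describes the asymptotic behavior at an end which is already known to be a puncture, or already known to be embedded. Here we prove that the ends are of this kind.

Let $\Ric^-_g\geq0$ be the negative part of the smallest eigenvalue of the Ricci tensor of a metric $g$ in dimension $n$. Its norm in the Lorentz space $L^{n/2,1}$ is
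\begin{equation}\label{Equ:norm}
\|\Ric_g^-\|_{n/2,1}=\int_0^\infty \vol_g(\{\Ric_g^->s\})^{\frac2n}\,ds .
\end{equation}
This number does not change when $g$ is scaled, and it equals $\int K^-$ when $n=2$. Our first theorem extends Huber's theorem.

\begin{theorem}\label{Thm:1}
Let $\Omega$ be a domain in a closed connected Riemannian manifold $(N^n,g_0)$, $n\geq3$, and let $g=e^{2\phi}g_0$ be a complete metric on $\Omega$ with $\|\Ric_g^-\|_{n/2,1}<\infty$. Then $N\setminus\Omega$ is finite, and
\begin{equation}\label{Equ:count}
\#(N\setminus\Omega)\leq C\big(1+\|\Ric_g^-\|_{n/2,1}^{n/2}\big)
\end{equation}
for a constant $C=C(N,g_0)$. Moreover, for each $p\in N\setminus\Omega$ there is a number $m\geq1$ such that
\begin{equation}\label{Equ:asymptotic}
\lim_{r\to0}\frac{\phi(\exp_p r\theta)}{\log\frac1r}=m\quad\text{for almost every unit vector }\theta .
\end{equation}
\end{theorem}

Ma and Qing \cite{MQ-H} obtained finiteness for domains in the round sphere when $\Ric_g^-\in L^1\cap L^\infty$ and the scalar curvature and its gradient are bounded. Chen and Li \cite{CL}, improving \cite{CH,Car}, obtained it when the full Ricci tensor is in $L^{n/2}$. Theorem \ref{Thm:1}, like Huber's theorem, assumes nothing about the positive part of the curvature and needs no pointwise bound.

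The proof has four steps. We first show that the curvature inequalities extend across $N\setminus\Omega$. The second step is the main one. We show that the logarithmic derivative of the spherical mean of $\phi$ is almost monotone on every annulus where the norm \eqref{Equ:norm} is small, however large the ratio of its radii. In the third step we show that each scale at which a point of $N\setminus\Omega$ occurs makes this derivative drop by a definite amount. The last step counts the points.

On the sphere we get a more precise result, which is the best possible in two respects.

\begin{theorem}\label{Thm:2}
Let $g$ be a complete conformal metric on a domain $\Omega$ in the round sphere $\Sp^n$, $n\geq3$. Then
\begin{equation}\label{Equ:CV}
\#(\Sp^n\setminus\Omega)\leq 2+C_n\|\Ric_g^-\|_{n/2,1}^{n/2}.
\end{equation}
Moreover,
\begin{itemize}
\item the exponent $n/2$ cannot be lowered;
\item for $1<p<\infty$ and $1\leq q\leq\infty$ with $(p,q)\neq(\frac n2,1)$, there are such metrics with $\Sp^n\setminus\Omega$ infinite and $\Ric_g^-$ arbitrarily small in $L^{p,q}(\Omega,g)$.
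\end{itemize}
\end{theorem}

For $n=2$, \eqref{Equ:CV} with $C_2=\frac1{2\pi}$ is the bound given by the inequality of Cohn-Vossen \cite{Cv}.

We next turn from domains to immersions. The following criterion tests a conformal immersion on one sheet at a time.

\begin{theorem}\label{Thm:3}
Let $\Phi:(M^n,h)\to\Sp^n$ be a conformal immersion of a connected manifold, $n\geq3$. Suppose that there is a proper locally Lipschitz function $\lambda:M\to[0,\infty)$ such that
\[
\int_U|\nabla\lambda|^n\,dv_h<\infty
\]
for every open set $U$ on which $\Phi$ is injective. Then $\Phi$ is injective.
\end{theorem}

When the integral over all of $M$ is finite, $M$ is $n$-parabolic and the conclusion is known (\cite{Zo,Zo2} and \cite[Theorem 1.3]{MQ-H}). Our proof adapts the classical method of growing spherical caps \cite{Zo,AM,MRV}. The weaker hypothesis is what makes the criterion apply to the hyperbolic Gauss map, and this gives our second main result.

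\begin{theorem}\label{Thm:4}
Let $f:\Sigma^n\to\Hy^{n+1}$, $n\geq3$, be a complete connected immersed hypersurface with nonnegative Ricci curvature. Then $f$ is a proper embedding, and its image is the boundary of a convex body.
\end{theorem}

This answers the question stated in the introduction of \cite{BMQ-s}, where the conjecture of Alexander and Currier \cite{AC,AC2} for nonnegative sectional curvature was proved. It removes the embeddedness assumption from \cite[Main Theorem]{BMQ-r} and \cite[Theorem 1.4]{MQ} (see Corollary \ref{Cor:class}). The theorem is false for $n=2$, and it is false under any negative lower bound on the Ricci curvature (see Remark \ref{Rem:sharp}).

Section \ref{Sec:preli} collects the tools and reviews earlier work. We prove Theorem \ref{Thm:1} in Section \ref{Sec:huber}, Theorems \ref{Thm:2} and \ref{Thm:3} in Section \ref{Sec:lcf}, and Theorem \ref{Thm:4} in Section \ref{Sec:hyp}. All metrics and immersions are smooth.

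\section{Preliminaries and background}\label{Sec:preli}

\subsection{The Lorentz norm and annuli}

In the setting of Theorem \ref{Thm:1} we write $\rho=\Ric_g^-$ and $S=N\setminus\Omega$. For a Borel set $A\subset N$ let
\[
\cN(A)=\int_0^\infty\vol_g(\{\rho>s\}\cap A)^{\frac2n}\,ds .
\]
Minkowski's inequality, in $L^{n/2}$ and in $\ell^{n/2}$ respectively, gives
\begin{equation}\label{Equ:mink}
\int_{A\cap\Omega}\rho^{\frac n2}dv_g\leq\cN(A)^{\frac n2},\qquad
\sum_i\cN(A_i)^{\frac n2}\leq\cN(N)^{\frac n2}\quad\text{for disjoint }A_i .
\end{equation}

Let $d$ be the distance of $g_0$. An annulus is a set $A=\{r\leq d(p,\cdot)<R\}$ with $0\leq r<R$. For $L\geq1$ we put $LA=\{r/L\leq d(p,\cdot)<LR\}$. We will use the decomposition theorem of Grigor'yan-Netrusov-Yau, which goes back to Korevaar \cite{Ko}.

\begin{theorem}[{\cite[Theorem 1.1]{GNY}}]\label{Thm:GNY}
For $L\geq2$ there is $c=c(N,g_0,L)>0$ with the following property. For every finite nonatomic Radon measure $\mu$ on $N$ and every integer $j\geq1$, there are annuli $A_1,\dots,A_j$ such that $\mu(A_i)\geq c\mu(N)/j$ and the sets $LA_i$ are disjoint.
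\end{theorem}

In \cite{GNY} this is stated for $L=2$, in any metric space whose balls are precompact and are covered by a bounded number of balls of half the radius. The version above is that statement for the metric $d^\alpha$, where $L^\alpha=2$.

\subsection{Huber's theorem from 2 dimensions to general dimensions}

The flat manifold $\mathbb T^{n-1}\times\R$ shows that for $n\geq3$ some assumption on the conformal structure is needed. One usually assumes that the manifold is conformal to a domain, or is conformally immersed in the sphere. The $Q$-curvature was used in this setting by Chang-Qing-Yang \cite{CQY}, and two-sided integral bounds on the Ricci curvature in \cite{CH,Car,CL}. The closest result to ours is the following, where $R_g$ is the scalar curvature.

\begin{theorem*}[{\cite[Corollary 1.1 and Main Theorem]{MQ-H}}]
Let $(M^n,g)$ be complete. Assume that $\Ric_g\geq0$ outside a compact set, or that $\Ric_g^-\in L^1\cap L^\infty$ and $R_g,|\nabla R_g|\in L^\infty$. If $M$ is conformal to a domain in $\Sp^n$ and $n\geq3$, or is conformally immersed in $\Sp^n$ and $n\geq5$, then $M$ is conformal to $\Sp^n$ minus a finite set.
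\end{theorem*}

Both curvature assumptions imply $\Ric_g^-\in L^{n/2,1}$. Examples in \cite{Car,MQ-H}, based on the necks of Gallot \cite{Ga}, show that $\Ric_g^-\in L^{n/2}$ is not enough. A different extension of the Cohn-Vossen inequality, which bounds the integral of the scalar curvature when $\Ric_g\geq0$, was obtained recently for locally conformally flat manifolds in \cite{Ma,De}.

\subsection{Ricci curvature in the radial direction}

For $g=e^{2\phi}g_0$, with derivatives taken in $g_0$,
\begin{equation}\label{Equ:ricci}
\Ric_g=\Ric_{g_0}-(n-2)(\nabla^2\phi-d\phi\otimes d\phi)-(\Delta\phi+(n-2)|\nabla\phi|^2)g_0 .
\end{equation}
Put $W=\rho e^{2\phi}$, so that $W^{n/2}dv_{g_0}=\rho^{n/2}dv_g$. The trace of \eqref{Equ:ricci} gives
\begin{equation}\label{Equ:scalar}
2\Delta\phi+(n-2)|\nabla\phi|^2\leq2(W+|R_{g_0}|).
\end{equation}
The $n$-Laplace equation of \cite{MQ} comes from evaluating \eqref{Equ:ricci} on $\nabla\phi$. We evaluate it on the radial direction instead. The result is linear in the second derivatives of $\phi$, so it can be averaged over spheres.

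In polar coordinates about a point $p$ write $g_0=dr^2+r^2\omega_r$. Let $\omega$ be the round metric on $\Sp^{n-1}$, $\nabla_\theta$ its gradient, $d\theta$ its normalized measure, and $J=dv_{\omega_r}/dv_\omega$.

\begin{definition}
For $\varepsilon\in(0,1]$, we say that $g_0$ is $\varepsilon$-flat if its injectivity radius exceeds $1$, $|\Ric_{g_0}|\leq\varepsilon$, and about every point, for $r\leq1$,
\[
\tfrac12\omega\leq\omega_r\leq2\omega,\qquad|r\partial_r\log J|+|\nabla_\theta\log J|\leq\varepsilon r^2 .
\]
\end{definition}

On a closed manifold, every sufficiently large constant multiple of $g_0$ is $\varepsilon$-flat. Set
\[
t=\log\tfrac1r,\qquad\psi(t,\theta)=\phi(\exp_pe^{-t}\theta)-t ,
\]
so that $g=e^{2\psi}(dt^2+\omega_r)$. We evaluate \eqref{Equ:ricci} on $r\partial_r$ and use
\[
\Delta\phi=\phi_{rr}+\Big(\frac{n-1}r+\partial_r\log J\Big)\phi_r+\frac1{r^2}\Delta_{\omega_r}\phi,\qquad r^2\phi_{rr}+r\phi_r=\psi_{tt}.
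\]
For an $\varepsilon$-flat $g_0$ this gives, at the points of $\Omega$ with $t>0$,
\begin{equation}\label{Equ:radial}
(n-1)\psi_{tt}+\Delta_{\omega_r}\psi+\tfrac12|\nabla_\theta\psi|^2\leq\rho e^{2\psi}+\varepsilon e^{-2t}(2+|\psi_t|).
\end{equation}
For the Euclidean background, \eqref{Equ:radial} holds for all $t\in\R$ without the last term.

\subsection{The hyperbolic Gauss map}\label{Subs:gauss}

We regard $\Hy^{n+1}$ as the hyperboloid in Minkowski space with product $\langle\cdot,\cdot\rangle$. Let $f:\Sigma^n\to\Hy^{n+1}$ be an immersion with induced metric $g$ and unit normal $\nu$, and write $d\nu=df\circ A$. If $\kappa_i$ are the eigenvalues of $A$, the eigenvalues of the Ricci tensor are
\[
\kappa_i\sum_l\kappa_l-\kappa_i^2-(n-1).
\]
When they are nonnegative, all the $\kappa_i$ are nonzero and have the same sign. We can then choose $\nu$ globally so that $A>0$.

The map $\xi=f+\nu$ takes values in the light cone. Its projectivization $G:\Sigma\to\Sp^n=\partial_\infty\Hy^{n+1}$ is the hyperbolic Gauss map \cite{Ep}. When $A>0$, the horospherical metric
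\begin{equation}\label{Equ:horo}
h=\langle d\xi,d\xi\rangle=g((I+A)\cdot,(I+A)\cdot)
\end{equation}
satisfies $h\geq g$, and $G:(\Sigma,h)\to\Sp^n$ is a conformal immersion.

The plan of proving embeddedness through the injectivity of $G$ is taken from \cite{BMQ-s}. For $n\geq3$ the argument there rests on the theorem of Schoen-Yau \cite{SY} and on the fact that the scalar curvature $(n-1)\sum_i\frac{\kappa_i-1}{\kappa_i+1}$ of $h$ is nonnegative when $g$ has nonnegative sectional curvature. This fact fails for Ricci curvature, as the principal curvatures $(s,\dots,s,\frac{n-1}s)$ with $s$ small show.

\section{Higher dimensional Huber's theorem}\label{Sec:huber}

In this section we prove Theorem \ref{Thm:1}, and its hypotheses are in force throughout. The core is the following local statement.

\begin{theorem}\label{Thm:local}
There are $\varepsilon=\varepsilon(n)>0$ and $K=K(n)$ with the following property. Let $g_0$ be $\varepsilon$-flat, and let $A$ be an annulus such that $e^5A$ has outer radius at most $1$ and $\cN(e^5A)\leq\varepsilon$. Then $\#(S\cap A)\leq K$.
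\end{theorem}

\subsection{The first step in the proof of Theorem \ref{Thm:1}}

We begin by showing that $S$ can be ignored when we integrate by parts. In this subsection all integrals and norms refer to $g_0$.

\begin{lemma}\label{Lem:remove}
There are Lipschitz functions $0\leq\eta_k\leq1$ with compact support in $\Omega$, equal to $1$ on any given compact subset of $\Omega$ for large $k$, such that $\int|\nabla\eta_k|^2\to0$. Moreover $\mathcal H^{n-1}(S)=0$, $\phi\in W^{1,2}(N)$, and for every Lipschitz function $\zeta$ on $N$,
\begin{equation}\label{Equ:cacc}
\int\zeta^2|\nabla\phi|^2\leq C(n)\int\big(|\nabla\zeta|^2+(W+|R_{g_0}|)\zeta^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $H:\R\to[0,1]$ be Lipschitz and nonincreasing, and let $\chi$ be Lipschitz with compact support in $\Omega$. Multiply \eqref{Equ:scalar} by $\chi^2H(\phi)$ and integrate by parts. The term with $H'$ has a favorable sign, so
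\begin{equation}\label{Equ:cacc0}
\int\chi^2H(\phi)|\nabla\phi|^2\leq C(n)\int H(\phi)\big(|\nabla\chi|^2+(W+|R_{g_0}|)\chi^2\big).
\end{equation}
Let $H_k$ be $1$ on $(-\infty,k]$, $0$ on $[k+1,\infty)$, and linear in between. Since $g$ is complete, there are cut-off functions $0\leq\chi_k\leq1$ with compact support in $\Omega$, equal to $1$ on the $g$-ball of radius $e^{2k}$ about a fixed point, with $|\nabla\chi_k|\leq e^{\phi-2k}$. Thus $|\nabla\chi_k|\leq e^{1-k}$ wherever $H_k(\phi)\neq0$. Since $W\in L^{n/2}\subset L^1$, \eqref{Equ:cacc0} gives $\int_\Omega|\nabla\phi|^2<\infty$. The functions $\eta_k=\chi_kH_k(\phi)$ then satisfy
\[
\int|\nabla\eta_k|^2\leq2\int_{\{\phi\geq k\}}|\nabla\phi|^2+2e^{2-2k}\vol_{g_0}(N)\to0 .
\]
Now $1-\eta_k$ equals $1$ near $S$ and tends to $0$ in $W^{1,2}(N)$ by the Poincar\'e inequality. So $S$ has zero $2$-capacity, and its Hausdorff dimension is at most $n-2$ \cite[Chapter 2]{HKM}. In a chart, almost every line parallel to an axis therefore misses $S$. Hence the truncations of $\phi$ belong to $W^{1,2}(N)$, and by the Poincar\'e inequality so does $\phi$. Finally, \eqref{Equ:cacc} follows from \eqref{Equ:cacc0} with $H=1$ and $\chi=\zeta\eta_k$.
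\end{proof}

\subsection{The second step in the proof of Theorem \ref{Thm:1}}

From here to the end of the proof of Theorem \ref{Thm:local}, $g_0$ is $\varepsilon$-flat, and $C$, $c$, $c_i$ are positive constants that depend only on $n$.

\begin{definition}
For $p\in N$ and $0\leq a<b\leq\infty$, we say that $(p;a,b)$ is small if $\cN(\{e^{-b}<d(p,\cdot)<e^{-a}\})\leq\varepsilon$.
\end{definition}

Let $(p;a,b)$ be small. In the coordinates $(t,\theta)$ about $p$ put
\[
y(t)=\int\psi\,d\theta,\qquad D(t)=\int|\nabla_\theta\psi|^2d\theta,\qquad\sigma(t)=\int\rho e^{2\psi}d\theta .
\]
The Poincar\'e inequality on the sphere gives
\begin{equation}\label{Equ:poincare}
\int|\psi-y|^2d\theta\leq D(t).
\end{equation}
By \eqref{Equ:mink} and H\"older's inequality, the integral of $W$ over the part of $B(p,r)$ where $a<t<b$ is at most $C\varepsilon r^{n-2}$. With \eqref{Equ:cacc} this shows that, for every interval $I\subset(a+1,b-1)$ of length at most $1$,
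\begin{equation}\label{Equ:block}
\int_I\int(\psi_t^2+|\nabla_\theta\psi|^2)\,d\theta dt\leq C,\qquad\int_I\sigma\,dt\leq C\varepsilon .
\end{equation}

Multiply \eqref{Equ:radial} by $\zeta(t)\eta_k$, where $0\leq\zeta\in C_c^\infty(a,b)$, and integrate the second order terms by parts once with respect to $d\theta dt$. The terms that contain $\nabla\eta_k$ tend to zero by Lemma \ref{Lem:remove}. Since $d\theta$ is a constant multiple of $J^{-1}dv_{\omega_r}$, what remains of $\Delta_{\omega_r}\psi$ is $\langle\nabla\psi,\nabla\log J\rangle_{\omega_r}$. We obtain, in the sense of distributions,
\[
(n-1)y''+\tfrac12D\leq\sigma+C\varepsilon e^{-2t}\Big(1+\int(|\psi_t|+|\nabla_\theta\psi|)\,d\theta\Big).
\]
So $y'$ is the sum of a nonincreasing function and a continuous one. Let $z$ be its right continuous representative; it has no upward jumps. By \eqref{Equ:block}, for $t_1<t_2$ in $(a+1,b-1)$,
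\begin{equation}\label{Equ:main}
(n-1)\big(z(t_2)-z(t_1)\big)+\frac12\int_{t_1}^{t_2}D\,dt\leq\int_{t_1}^{t_2}\sigma\,dt+C\varepsilon .
\end{equation}
Comparing $z(t)$ with its averages on $[t-1,t]$ and $[t,t+1]$, we deduce from \eqref{Equ:block} and \eqref{Equ:main} that
\begin{equation}\label{Equ:zbound}
|z|\leq C\quad\text{on }(a+2,b-2).
\end{equation}

The integral of $\sigma$ over a long interval need not be small. The key observation is that it is controlled by $\cN$ as long as $z$ stays away from $0$, because $\psi$ then passes each level quickly.

\begin{proposition}\label{Prop:mono}
Let $\delta\in(0,\frac18]$. There is $c_0>0$, depending only on $n$, such that if $\varepsilon\leq c_0\delta^2$ and $(p;a,b)$ is small, then
\[
z(t_2)\leq z(t_1)+4\delta\quad\text{for all }t_1<t_2\text{ in }(a+1,b-1).
\]
\end{proposition}

\begin{proof}
Suppose not. Then $[z(t_1),z(t_2)]$ contains an interval $[\alpha,\alpha+\delta]$ disjoint from $(-\delta,\delta)$. Let
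\[
t_4=\inf\{t\geq t_1:z(t)\geq\alpha+\delta\},\qquad t_3=\sup\{t\in[t_1,t_4]:z(t)\leq\alpha\}.
\]
Since $z$ is right continuous and has no upward jumps, $z(t_3)\leq\alpha$ and $z(t_4)\geq\alpha+\delta$. Hence $t_3<t_4$, and $\alpha<z<\alpha+\delta$ on $(t_3,t_4)$. In particular $y$ is monotone there, with $|y'|\geq\delta$.

Let $Z=(t_3,t_4)\times\Sp^{n-1}$, with the measure $d\theta dt$, and let $E=\int_{t_3}^{t_4}D\,dt$. For every $l\in\R$, \eqref{Equ:poincare} gives
\[
|Z\cap\{|\psi-l|\leq1\}|\leq|Z\cap\{|y-l|\leq2\}|+|Z\cap\{|\psi-y|\geq1\}|\leq Q,
\]
where $Q=\frac4\delta+E$. Summing a geometric series, we get $\int_{Z\cap\{\psi\leq l\}}e^{2\psi}d\theta dt\leq CQe^{2l}$. The measure $dv_g$ is comparable to $e^{n\psi}d\theta dt$. So for a Borel set $B\subset Z$ with $0<\vol_g(B)<\infty$,
\[
\int_Be^{2\psi}d\theta dt\leq CQe^{2l}+Ce^{-(n-2)l}\vol_g(B)\leq CQ^{1-\frac2n}\vol_g(B)^{\frac2n},
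\]
where we chose $e^{nl}=\vol_g(B)/Q$. Apply this to $B=Z\cap\{\rho>s\}$ and integrate in $s$. Since $Q\geq1$,
\[
\int_{t_3}^{t_4}\sigma\,dt\leq CQ^{1-\frac2n}\cN(Z)\leq CQ\varepsilon .
\]
Now \eqref{Equ:main} on $(t_3,t_4)$ gives
\[
(n-1)\delta+\tfrac12E\leq C\varepsilon\Big(\frac4\delta+E\Big)+C\varepsilon .
\]
As $E$ is finite, this is impossible when $c_0$ is small enough.
\end{proof}

\subsection{The third step in the proof of Theorem \ref{Thm:1}}

We keep the assumptions $\delta\leq\frac18$ and $\varepsilon\leq c_0\delta^2$. The next lemma is a uniform counterpart of the inequality $m\geq1$ in \cite[Theorem 1.1]{MQ}, and it is also proved by measuring the length of a ray.

\begin{lemma}\label{Lem:ray}
Let $p\in S$ and let $(p;a,\infty)$ be small. Then $\psi(t,\theta)-y(t)=o(t)$ as $t\to\infty$ for almost every $\theta$, and $z\geq-4\delta$ on $(a+1,\infty)$.
\end{lemma}

\begin{proof}
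Since $\mathcal H^{n-1}(S)=0$, for almost every $\theta$ the ray $\{(t,\theta):t>a\}$ lies in $\Omega$. Let $M_k(\theta)=\sup_{k\leq t\leq k+1}|\psi(t,\theta)-y(t)|$ for integers $k>a+1$. The Sobolev inequality on an interval, \eqref{Equ:poincare} and \eqref{Equ:block} give $\int M_k^2d\theta\leq C$. Therefore $\sum_kk^{-2}M_k^2<\infty$ almost everywhere, which proves the first assertion.

If $z(t_1)<-4\delta$, then by Proposition \ref{Prop:mono} $z$ is bounded above by a negative constant on $(t_1,\infty)$. Then almost every ray has finite $g$-length $\int_{t_1}^\infty e^\psi dt$. These rays converge to $p\notin\Omega$, which contradicts completeness.
\end{proof}

\begin{lemma}\label{Lem:drop}
There is $c_1>0$, depending only on $n$, such that the following holds if $\varepsilon$ is also smaller than a dimensional constant. Let $(p;a,b)$ be small, let $q\in S$, and suppose that $T=\log\frac1{d(p,q)}\in(a+4,b-4)$. Then
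\[
z(T+1)\leq z(T-1)-c_1 .
\]
\end{lemma}

\begin{proof}
Let $\ell=d(p,q)$. The ball $B(q,\ell/2)$ lies in the region $|t-T|<1$, so Lemma \ref{Lem:ray} applies at $q$. Let $\bar\phi_q(r)=\int\phi(\exp_qr\theta)\,d\theta$. Its derivative with respect to $\log\frac1r$ is at least $1-4\delta\geq\frac12$ for $r\leq\ell/6$. Hence, for every constant $\beta$,
\[
|\bar\phi_q(r/e)-\beta|+|\bar\phi_q(r)-\beta|\geq\tfrac12\qquad(r\leq\ell/6).
\]
Integrating in $r$, we find that for every $\tau\leq\frac16$ and every $\beta$, the mean of $|\phi-\beta|$ over $B(q,\tau\ell)$ is at least some $c_2>0$.

Now regard $\bar\phi_p=y(t)+t$ as a function on $B(q,\tau\ell)$. By \eqref{Equ:zbound} its oscillation there is at most $C\tau$. Fix $\tau=\tau(n)$ with $C\tau\leq c_2/2$. Then the mean of $|\phi-\bar\phi_p|=|\psi-y|$ over $B(q,\tau\ell)$ is at least $c_2/2$. This ball has $d\theta dt$-measure at least $c\tau^n$. By \eqref{Equ:poincare},
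\[
\int_{T-1}^{T+1}D\,dt\geq c_3 .
\]
Therefore \eqref{Equ:block} and \eqref{Equ:main} give $(n-1)(z(T+1)-z(T-1))\leq C\varepsilon-c_3/2$. When $C\varepsilon\leq c_3/4$, the lemma holds with $c_1=c_3/(4n-4)$.
\end{proof}

We now fix
\begin{equation}\label{Equ:delta}
\delta=\min\{\tfrac18,\tfrac{c_1}{10}\},
\end{equation}
and we fix $\varepsilon=\varepsilon(n)$ so that Proposition \ref{Prop:mono} and Lemma \ref{Lem:drop} apply. By the scale of $q$ seen from $p$ we mean the integer part of $\log\frac1{d(p,q)}$.

\begin{corollary}\label{Cor:scales}
There is $P=P(n)$ such that, if $(p;a,b)$ is small, the points $q\in S$ with $\log\frac1{d(p,q)}\in(a+4,b-4)$ have at most $P$ different scales seen from $p$.
\end{corollary}

\begin{proof}
If there are $3j$ different scales, we can choose values $T_1<\dots<T_j$ of $\log\frac1{d(p,q)}$ that are more than $2$ apart. Apply Lemma \ref{Lem:drop} at each $T_i$, and Proposition \ref{Prop:mono} between them. This gives
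\[
z(T_j+1)\leq z(T_1-1)-j(c_1-4\delta)\leq z(T_1-1)-\tfrac12jc_1 .
\]
So $j$ is bounded by \eqref{Equ:zbound}.
\end{proof}

\subsection{The last step in the proof of Theorem \ref{Thm:1}}

\begin{proof}[The proof of Theorem \ref{Thm:local}]
Let $p$ be the center of $A$. By Corollary \ref{Cor:scales}, the set $(S\cap A)\setminus\{p\}$ lies in at most $P$ shells $\{e^{-i-1}<d(p,\cdot)\leq e^{-i}\}$. Divide its part in the $i$-th shell into at most $C$ sets of diameter at most $e^{-i-7}$. It suffices to bound the size of a finite nonempty subset $F$ of one of them.

For $q\in F$ the ball $B(q,e^{-i-2})$ lies in $e^5A$, so $(q;i+2,\infty)$ is small. By Corollary \ref{Cor:scales}, the other points of $F$ have at most $P$ scales seen from $q$.

Put $F_0=F$. If $F_l$ has diameter $d_l>0$, divide it into at most $C$ sets of diameter at most $d_l/10$, and let $F_{l+1}$ be one with the most points. The process ends with $F_j=\{q\}$, and $\#F\leq C^j$. For each $l<j$, some point of $F_l$ has distance in $[d_l/2,d_l]$ from $q$. These points have $j$ different scales seen from $q$. Thus $j\leq P$ and $\#F\leq C^P$.
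\end{proof}

\begin{proof}[The proof of Theorem \ref{Thm:1}]
Scale $g_0$ so that it is $\varepsilon$-flat, with $\varepsilon$ as in Theorem \ref{Thm:local}. Let $F\subset S$ be any set of $k$ points, $2\leq k<\infty$, and let $4\tau$ be the least distance between them. Let $\mu$ be the sum over $q\in F$ of the normalized volume measures of the balls $B(q,\tau)$.

Take $L=2e^5$, let $c$ be the constant in Theorem \ref{Thm:GNY}, and let $j$ be the integer part of $ck/(K+2)$. If $j\geq1$, there are annuli $A_1,\dots,A_j$ with $\mu(A_i)\geq K+2$ such that the sets $LA_i$ are disjoint. Each $A_i$ meets at least $K+2$ of the balls $B(q,\tau)$. All but at most one of these points $q$ have distance at least $2\tau$ from the center of $A_i$, and hence lie in $2A_i$. So $\#(S\cap2A_i)>K$.

We may decrease the outer radius $R_i$, without changing the set $A_i$, so that $A_i$ contains a point at distance more than $R_i/2$ from its center. By Theorem \ref{Thm:local} applied to $2A_i$, either $LR_i>1$ or $\cN(LA_i)>\varepsilon$. In the first case $LA_i$ contains a ball of radius $\frac1{8L}$, which can happen for at most $C(N,g_0)$ indices. By \eqref{Equ:mink}, the second case happens for at most $(\cN(N)/\varepsilon)^{n/2}$ indices. This bounds $j$, hence $k$, and \eqref{Equ:count} follows.

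Finally let $p\in S$. By dominated convergence, $\cN(B(p,r))\to0$ as $r\to0$. A further scaling of $g_0$ only translates $t$. So Proposition \ref{Prop:mono} and Lemma \ref{Lem:ray} apply for large $t$ with $\delta$ as small as we like. It follows that the bounded function $z$ has a limit $z_\infty\geq0$, and that $\psi(t,\theta)/t\to z_\infty$ for almost every $\theta$. This is \eqref{Equ:asymptotic} with $m=1+z_\infty$.
\end{proof}

\section{Locally conformally flat manifolds}\label{Sec:lcf}

\subsection{The Cohn-Vossen inequality on the sphere}

\begin{proof}[The proof of Theorem \ref{Thm:2}]
Let $\delta$ and $\varepsilon$ be as fixed at \eqref{Equ:delta}. If $\cN(\Sp^n)>\varepsilon$, then \eqref{Equ:CV} follows from \eqref{Equ:count}. So assume that $\cN(\Sp^n)\leq\varepsilon$, and suppose that $S$ contains three points. By a M\"obius transformation we identify $\Sp^n$ with $\R^n\cup\{\infty\}$ so that they are $0$, $\infty$ and a point $q$ with $|q|=1$.

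We use the Euclidean background. The functions $\eta_k$ of Lemma \ref{Lem:remove} still serve on compact subsets of $\R^n$, and \eqref{Equ:cacc} holds for compactly supported $\zeta$. There are no error terms from the background. Hence Proposition \ref{Prop:mono} and Lemmas \ref{Lem:ray} and \ref{Lem:drop} hold, with the same proofs and constants, without the restriction $a\geq0$.

Lemma \ref{Lem:ray} at the origin gives $z\geq-4\delta$ on $\R$. The inversion $x\mapsto x/|x|^2$ replaces $\psi(t,\theta)$ by $\psi(-t,\theta)$, so the same lemma at $\infty$ gives $z\leq4\delta$ on $\R$. Lemma \ref{Lem:drop} for $q$ now gives $c_1\leq8\delta$, contrary to \eqref{Equ:delta}. This proves \eqref{Equ:CV}.

For the examples we use slowly turning necks, in the spirit of \cite{Ga,Car,MQ-H}. Fix a smooth even convex function $\Psi$ with $\Psi(0)=0$, $\Psi''(0)>0$ and $\Psi'=1$ on $[1,\infty)$. For $T\geq1$ let
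\[
g_T=e^{2\psi(t)}(dt^2+\omega),\qquad\psi(t)=T\Psi(t/T).
\]
Put $t=\log\frac1{|x|}$. After scaling, $g_T$ is a complete conformal metric on $\R^n\setminus\{0\}$ which is at least $|dx|^2$ and equals $|dx|^2$ outside a ball. By \eqref{Equ:ricci}, the Ricci eigenvalues of $g_T$ are
\[
-(n-1)\psi''e^{-2\psi}\quad\text{and}\quad\big((n-2)(1-\psi'^2)-\psi''\big)e^{-2\psi}.
\]
So $\rho\leq C_1T^{-1}e^{-2\psi}$, and $\rho=0$ for $|t|\geq T$.

For $0<l\leq l_1=T\Psi(1)$, let $t_l>0$ solve $\psi(t_l)=l$. Then $t_l\leq C\sqrt{lT}$, and $\psi(t)\leq l|t|/t_l$ for $|t|\leq t_l$ by convexity. Therefore
\[
\vol(\{\psi<l\})\leq Ce^{nl}\,t_l/l\leq Ce^{nl}\sqrt{T/l}.
\]
In particular the support of $\rho$ has volume at most $Ce^{nl_1}$. Substituting $s=C_1T^{-1}e^{-2l}$, we get for $1\leq q<n$
\begin{align*}
\|\rho\|_{n/2,q}^q&=\int_0^\infty\big(s\vol(\{\rho>s\})^{\frac2n}\big)^q\frac{ds}s\\
&\leq CT^{-q}\Big(1+\int_0^{l_1}(T/l)^{\frac qn}dl\Big)\leq CT^{1-q}.
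\end{align*}
The spaces $L^{n/2,q}$ increase with $q$, so $\|\rho\|_{n/2,q}\to0$ as $T\to\infty$ for every $q>1$. For $p\neq\frac n2$, scaling lengths by $\Lambda$ multiplies $\|\rho\|_{p,q}$ by $\Lambda^{n/p-2}$, so this norm can also be made arbitrarily small.

Place infinitely many such necks, with norms that have a small sum, in disjoint balls of $\R^n$ that tend to infinity. Since $L^{p,q}$ has an equivalent norm, this gives the last assertion. If instead we place $k$ translates of one neck, we get $k+1$ punctures, and $\|\rho\|_{n/2,1}$ is a constant times $k^{2/n}$. So the exponent cannot be lowered.
\end{proof}

\subsection{Injectivity of conformal immersions}

By a section of $\Phi$ over a set we mean a continuous right inverse of $\Phi$ on it. We use two standard facts about local diffeomorphisms. Two sections over a connected set that agree at one point agree everywhere. A section over a compact set extends to a neighborhood.

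\begin{proof}[The proof of Theorem \ref{Thm:3}]
Identify $\Sp^n$ with $\R^n\cup\{\infty\}$ so that there is a section $s_0$ over $V_0=\{|x|>1\}\cup\{\infty\}$. Write $x=(t,w)\in\R\times\R^{n-1}$. We first show that $s_0$ continues over almost every hyperplane $\{t\}\times\R^{n-1}$.

Let $a(t)\in[0,1]$ be the infimum of the numbers $a\geq0$ such that $\{t\}\times\{|w|>a\}$ carries a section that agrees with $s_0$ for large $|w|$. These sets are connected because $n\geq3$, so the sections are unique. If $a(t)<a<2$, the section over the compact set $\{t\}\times\{a\leq|w|\leq2\}$ extends to a neighborhood. It follows that $V=\{(t,w):|w|>a(t)\}$ is open, and that the sections over the slices form a smooth section $s$ over $V$.

The map $\Phi$ is injective on the open set $s(V)$. By conformal invariance,
\[
\int_V|\nabla(\lambda\circ s)|^n\,dx<\infty .
\]
So for almost every $t$, the function $\lambda\circ s(t,\cdot)$ has gradient in $L^n$ on the shell $\{a(t)<|w|<2\}$. This shell has dimension $n-1<n$ and satisfies the cone condition. By Morrey's inequality the function is bounded there. Since $\lambda$ is proper, $s(t,\cdot)$ maps the shell into a compact subset of $M$.

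Fix such a $t$. By compactness there is $\tau>0$ such that each value $s(t,w)$ on the shell belongs to a section over the ball of radius $\tau$ about $(t,w)$. If $|w_0|=a(t)$, small balls about $w_0$ meet the shell in connected sets. This includes the case $a(t)=0$, since $n-1\geq2$. Hence $s(t,\cdot)$ coincides near $w_0$ with one of these local sections, and so it extends continuously to $\{|w|\geq a(t)\}$. If $a(t)>0$, it would extend further, contrary to the definition of $a(t)$. So it is defined on the whole hyperplane.

The hyperplanes $\{x_1=t\}$ over which $s_0$ continues thus fill a dense open set $V_1$, and they give a section $s_1$ over $V_1$. In the same way, the hyperplanes $\{x_2=t\}$ give a section $s_2$ over a dense open set $V_2$. A hyperplane of the first kind meets one of the second kind in an affine space of dimension $n-2\geq1$, which is connected and unbounded. Hence $s_1=s_2$ on $V_1\cap V_2$. Both agree with $s_0$ in $V_0$. We obtain a section $\hat s$ over $\hat V=V_0\cup V_1\cup V_2$.

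Every point of $\Sp^n$ has arbitrarily small neighborhoods $O$ such that $O\cap\hat V$ is connected and dense in $O$. Indeed one can take coordinate cubes, or exteriors of balls at $\infty$. Let $X$ be the closure of $\hat s(\hat V)$ in $M$, and let $x\in X$. Choose such an $O$ about $\Phi(x)$, carrying a section $s_x$ through $x$. Then $s_x$ and $\hat s$ agree at some point of $O\cap\hat V$, hence on all of it. So $s_x(O)\subset X$. Thus $X$ is open and closed, and $X=M$. Finally, if $\Phi(x)=\Phi(x')$, then $s_x=\hat s=s_{x'}$ on a dense subset of a common $O$, and so $x=x'$.
\end{proof}

We can now strengthen \cite[Main Theorem]{MQ-H}. The corollary applies in particular to simply connected locally conformally flat manifolds.

\begin{corollary}
Let $(M^n,g)$, $n\geq3$, be complete and connected, with $\Ric_g^-\in L^{n/2,1}\cap L^p$ for some $p\in(\frac n2,\infty]$. Then every conformal immersion $M\to\Sp^n$ is injective and omits at most $2+C_n\|\Ric_g^-\|_{n/2,1}^{n/2}$ points.
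\end{corollary}

\begin{proof}
By interpolation we may assume $p<\infty$. By Carron's estimate \cite[Theorem 2.1]{Car}, a complete manifold with $\Ric^-\in L^{n/2}\cap L^p$ satisfies $\vol(B(o,R))=O(R^n\log^{n-1}R)$. So $\lambda=\log\log\log(e^e+d_g(o,\cdot))$ has gradient in $L^n(M)$. Apply Theorem \ref{Thm:3} and then Theorem \ref{Thm:2}.
\end{proof}

\section{Hypersurfaces in hyperbolic space}\label{Sec:hyp}

We use the notation of Section \ref{Subs:gauss}. The Ricci curvature enters only through local convexity and a covering estimate, so we prove the following more general statement.

\begin{theorem}\label{Thm:hadamard}
Let $f:\Sigma^n\to\Hy^{n+1}$, $n\geq3$, be a complete connected immersed hypersurface with $A>0$. Suppose that for some $o\in\Sigma$ and $C>0$, and all $R\geq1$, the intrinsic ball $B(o,R)$ is covered by $CR^n$ intrinsic balls of radius $1$. Then $f$ is a proper embedding onto the boundary of a convex body.
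\end{theorem}

We have no bound for the principal curvatures, and hence no a priori bound for the $h$-volume of an intrinsic unit ball. But such a bound holds on each sheet of the Gauss map.

\begin{lemma}\label{Lem:sheet}
Let $U$ be a Borel subset of an intrinsic ball $B(x_0,1)$, and suppose that $G$ is injective on $U$. Then $\vol_h(U)\leq e^n\vol(\Sp^n)$.
\end{lemma}

\begin{proof}
Let $v=f(x_0)$ and $b=-\langle\xi,v\rangle>0$. For $x\in U$ write $v=\cosh\ell\,f(x)+\sinh\ell\,w$, where $0\leq\ell\leq1$ and $w$ is a unit vector orthogonal to $f(x)$. Then
\[
b(x)=\cosh\ell-\sinh\ell\,\langle\nu(x),w\rangle\leq e .
\]
The map $\hat\xi=\xi/b$ takes values in the unit sphere of the Euclidean space $v+v^\perp$, and it is injective on $U$. Since $\hat\xi$ is null, $h=b^2\langle d\hat\xi,d\hat\xi\rangle$. The lemma follows.
\end{proof}

\begin{lemma}\label{Lem:G}
Under the assumptions of Theorem \ref{Thm:hadamard}, $G$ is injective.
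\end{lemma}

\begin{proof}
Let $r$ be the $g$-distance to $o$, and let $\lambda=\log\log(e+r)$. This function is proper. Since $h\geq g$,
\[
|\nabla\lambda|_h\leq\frac1{(e+r)\log(e+r)} .
\]
If $G$ is injective on an open set $U$, Lemma \ref{Lem:sheet} gives $\vol_h(U\cap B(o,R))\leq C'R^n$ for $R\geq1$. Summing over dyadic annuli,
\[
\int_U|\nabla\lambda|_h^n\,dv_h\leq C''\sum_{j\geq1}j^{-n}<\infty .
\]
Now apply Theorem \ref{Thm:3}.
\end{proof}

To pass from $G$ to $f$ we lift half-spaces, as in the construction of hyperbolic ends by Kulkarni and Pinkall \cite{KP}.

\begin{proof}[The proof of Theorem \ref{Thm:hadamard}]
Consider the normal map
\[
F:\Sigma\times[0,\infty)\to\Hy^{n+1},\qquad F(x,t)=\cosh t\,f(x)+\sinh t\,\nu(x).
\]
It pulls the hyperbolic metric back to $dt^2+g_t$, where
\[
g_t=g\big((\cosh t+\sinh t\,A)^2\cdot,\cdot\big)\geq\cosh^2t\;g,\qquad\partial_tg_t\geq0 .
\]
So $\Sigma\times[0,\infty)$ is a complete metric space, and $t$ is convex along its geodesics. Put $F(x,\infty)=G(x)$. In the Klein model, with $\tau=\tanh t$, the map $F$ is the projectivization of $f+\tau\nu$. This is a local diffeomorphism into $\R^{n+1}$ on a neighborhood of $\Sigma\times\{0\leq\tau\leq1\}$.

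For $x\in\Sigma$ let $H_x=\{v\in\Hy^{n+1}:\langle v,\nu(x)\rangle>0\}$. Let $\hat H_x$ be the union of this open half-space and its open ideal disc. In the Klein model, $\hat H_x$ is the intersection of the closed unit ball with an open affine half-space.

We claim that $F$ has a section $s_x:\hat H_x\to\Sigma\times(0,\infty]$ with $s_x(F(x,t))=(x,t)$ for $t>0$. A unit speed ray from $f(x)$ into $H_x$ lifts initially to a geodesic from $(x,0)$ with $t'(0)>0$. By convexity, $t(\ell)\geq t'(0)\ell$ at arclength $\ell$. So the lift never returns to $\Sigma\times\{0\}$, and by completeness it exists for all $\ell$. Its projection to $\Sigma$ has $g$-speed at most $1/\cosh t(\ell)$, which is integrable. Hence the lift converges to a point of $\Sigma\times\{\infty\}$. Thus the closed segment from $f(x)$ to any point of $\hat H_x$ lifts. Lifts through a local diffeomorphism depend continuously on the path, so their endpoints define $s_x$.

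Next we show that $F$ is injective on $\Sigma\times(0,\infty)$. Suppose that $F(x,t)=F(x',t')$ with $t,t'>0$. This point lies in the convex set $\hat H_x\cap\hat H_{x'}$. A nonempty intersection of two open half-spaces of $\R^{n+1}$ is connected and unbounded, so $\hat H_x\cap\hat H_{x'}$ contains an ideal point. There $s_x$ and $s_{x'}$ agree, by Lemma \ref{Lem:G}. Hence they agree on all of $\hat H_x\cap\hat H_{x'}$, and $(x,t)=(x',t')$.

The image of $\Sigma\times(0,\infty)$ is $\bigcup_xH_x$. Its complement $\mathcal C$ in $\Hy^{n+1}$ is therefore closed and convex. We have $f(\Sigma)\subset\mathcal C$. Indeed, if $f(x)=F(x',t')$ with $t'>0$, then for small $t>0$ the point $F(x,t)$ would have a second preimage near $(x',t')$. Thus $f(x)\in\partial\mathcal C$, and $\partial H_x$ supports $\mathcal C$ at $f(x)$. Since $A>0$, the set $f(\Sigma)$ lies in no hyperplane. So $\mathcal C$ has interior points, and $\partial\mathcal C$ is a topological $n$-manifold.

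The point of $\mathcal C$ nearest to $F(x,t)$ is $f(x)$. Every point of $\partial\mathcal C$ is the nearest point to some point outside $\mathcal C$, so $f(\Sigma)=\partial\mathcal C$. By invariance of domain, $f:\Sigma\to\partial\mathcal C$ is open. Hence $\partial\mathcal C$ is smooth and has a unique outer unit normal at each point. If $f(x)=f(x')$, then $\nu(x)=\nu(x')$, so $F(x,1)=F(x',1)$ and $x=x'$. Therefore $f$ is a homeomorphism onto the closed set $\partial\mathcal C$, and the proof is complete.
\end{proof}

\begin{proof}[The proof of Theorem \ref{Thm:4}]
Let $\tilde\Sigma$ be the universal cover of $\Sigma$. It is complete, has nonnegative Ricci curvature, and has $A>0$ by Section \ref{Subs:gauss}. By the Bishop-Gromov inequality, a maximal $1$-separated subset of a ball of radius $R$ in $\tilde\Sigma$ has at most $(4R+1)^n$ points. So Theorem \ref{Thm:hadamard} applies to the composition $\tilde\Sigma\to\Sigma\to\Hy^{n+1}$. Since this composition is injective, the covering is trivial, and the conclusion holds for $f$.
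\end{proof}

For complete noncompact properly embedded hypersurfaces with nonnegative Ricci curvature, \cite[Main Theorem]{BMQ-r} says that the asymptotic boundary has at most two points, with two only for equidistant hypersurfaces about a geodesic. The case of one point is described by \cite[Theorem 1.4]{MQ}. Together with Theorem \ref{Thm:4}, they give the following.

\begin{corollary}\label{Cor:class}
A complete connected immersed hypersurface with nonnegative Ricci curvature in $\Hy^{n+1}$, $n\geq3$, is one of the following:
\begin{itemize}
\item the boundary of a compact convex body;
\item an equidistant hypersurface about a geodesic line;
\item an entire graph $x_{n+1}=e^{u(x)}$ in a half-space model, where
\[
m\log|x|+o(\log|x|)\leq u(x)\leq m\log|x|+C\quad\text{as }x\to\infty
\]
for some $m\in[0,1]$, and $m=0$ only for a horosphere.
\end{itemize}
\end{corollary}

\begin{remark}\label{Rem:sharp}
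Consider the universal cover of the hypersurface at distance $r$ from a totally geodesic $\Hy^{n-1}\subset\Hy^{n+1}$. It is complete, has principal curvatures $\tanh r$ and $\coth r$, and is not embedded. Its Ricci curvature is at least $-(n-2)/\cosh^2r$. So Theorem \ref{Thm:4} fails for $n=2$, and for $n\geq3$ the bound $0$ cannot be replaced by any negative number.
\end{remark}

\end{document}
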